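\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,mathrsfs}
\usepackage[margin=2.6cm]{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\Gb}{\overline{\mathsf G}}
\newcommand{\Ricb}{\overline{\mathrm{Ric}}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cB}{{\mathcal B}}
\newcommand{\cC}{{\mathcal C}}
\newcommand{\cD}{{\mathcal D}}
\newcommand{\cJ}{{\mathcal J}}
\newcommand{\cK}{{\mathcal K}}
\newcommand{\cM}{{\mathcal M}}

\begin{document}

\begin{center}
{\bf\LARGE Consistent Kaluza--Klein models\\[6pt]
on de Sitter and Minkowski bundles}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We find an explicit gauge-invariant metric of signature $(4,4)$ on an open
part of the de Sitter bundle, for which the full eight-dimensional vacuum
field equations are equivalent to four-dimensional ones. For fibers of
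constant radius $l$ they are the vacuum equations of general relativity with
$\Lambda=3/l^2$. No coupling constant is adjusted, and no cosmological term
or section Lagrangian is added. We also classify, near the section, the
natural metrics on de Sitter and Minkowski bundles that lift the vacuum
solutions of general relativity to Einstein metrics. They form a
one-parameter family, which excludes the metrics of the earlier models on
these bundles. For a variable radius, the same de Sitter bundle metric gives
Einstein gravity coupled to a scalar field with positive kinetic energy. The
potential of this field is determined up to an integration constant.
\end{abstract}

\quad{\small PACS numbers: 04.50.Cd, 04.50.Kd, 02.40.Ky}

\section{Introduction}

Kaluza--Klein (KK) methods entered the gauge theory of gravity with the work
of Mansouri and Chang \cite{MC}, who used the scalar curvature of a principal
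bundle as the gravitational Lagrangian. Lu and Huang \cite{LH} passed to the
8-dimensional (8d) associated bundle whose fiber is de Sitter (dS) or
Minkowski space, and evaluated its scalar curvature on a global section. For
a dS fiber of radius $l$ this produces a cosmological term of the wrong sign.
They reached the value $\Lambda=3/l^2$ by adding a Lagrangian for the section,
with an adjusted coefficient. Lu \cite{Lu} later removed the extra Lagrangian
by multiplying the fiber metric by a constant, which has to be set equal to
$-2$. As far as we know, this is the most economical model of the kind.

Three difficulties remain. First, $\Lambda=3/l^2$ is an input, since it is
the condition used to fix the constants. Secondly, the models are not
consistent reductions in the sense of KK theory \cite{DNPW}: their 4d vacuum
solutions do not in general solve the field equations on the bundle.
Thirdly, in the model of Ref.~\cite{LH} with a variable radius, the potential
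is completed by hand and the radius is a ghost, as we check in section 2.

Several results in geometry suggest a way out, namely to let the fibers be
null. Patterson and Walker \cite{PW} associated a split-signature metric on
the cotangent bundle with any torsion-free connection. It is Ricci flat when
the symmetric Ricci tensor of the connection vanishes. Terms quadratic in the
fiber coordinates lead to the Einstein metrics of Calvi\~no-Louzao et al.\
\cite{CGGV}, of Dunajski and Mettler \cite{DM}, and of \v{C}ap and Mettler
\cite{CM}. These have nonzero scalar curvature, so they require a
cosmological constant on the bundle. Stenzel \cite{Stenzel} found a
Ricci-flat K\"ahler metric on the cotangent bundle of the round sphere, and
its K\"ahler--Einstein relatives are treated in Ref.~\cite{DS}. There the
base has constant curvature and carries no gravitational degrees of freedom.
One may also lift an Einstein space with $\Lambda>0$ to a 5d Ricci-flat cone
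(see, e.g., Ref.~\cite{PdL}), but the cone does not involve the dS gauge
potential or its torsion.

Our first aim is a consistent model on the dS bundle with no adjustable
constant. We couple a split-signature real form of Stenzel's metric to an
arbitrary dS gauge potential. The resulting metric is Ricci flat if and only
if the spacetime torsion is totally antisymmetric and the spacetime metric
obeys the vacuum Einstein equation with $\Lambda=3/l^2$. We then show that
the construction is forced. Among the natural bundle metrics, which contain
six arbitrary functions, only a one-parameter family lifts the
Schwarzschild--dS solutions to Einstein metrics, and ours is its only
Ricci-flat member. The known quadratic metrics occur at two values of the
parameter. The same classification holds for the Minkowski bundle.

Our second aim is to let $l$ vary. With no change in the bundle metric, the
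8d vacuum equations again reduce exactly. They determine the torsion, give
the radius a kinetic term of the healthy sign, and fix its potential up to an
integration constant. This differs from other theories with a dynamical dS
radius \cite{SW,WZ,Salgado}, in which a 4d action is postulated.

Section 2 contains the formalism and a review of the earlier models. The
models with constant radius are constructed and classified in section 3, and
the variable radius is treated in section 4. Section 5 discusses the scope of
the results. A curvature formula is derived in the appendix.

\section{Gauge theories of gravity on de Sitter and Minkowski bundles}

We recall the gauge-invariant formalism of Refs.~\cite{SW,LH}, treating the
two gauge groups together, and then state what is required of a model.

\subsection{Gauge potential, section and spacetime geometry}

Indices $A,B=0,\dots,4$ are lowered with
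$\eta_{AB}=\mathrm{diag}(-1,1,1,1,1)$. Indices $i,j,m,n,q$ refer to an
orthonormal frame, and $a,b,c,d$ to coordinates, on a connected spacetime
$\cM$. Products of 1-forms are symmetrized. All fields are smooth.

The bundle has coordinates $(x^a,\xi^A)$, with $\xi_A\xi^A=l^2$ in the dS
case and $\xi^4=l$ in the Poincar\'e case. We put $k=1/l^2$ and $k=0$,
respectively. The variables are a connection $\Omega^A{}_B$ and a global
section $\phi^A(x)$. They define the covariant 1-forms
\begin{equation}
D\phi^A=d\phi^A+\Omega^A{}_B\phi^B,\qquad
\theta^A=d\xi^A+\Omega^A{}_B\xi^B,
\end{equation}
and the spacetime metric $g=\eta_{AB}D\phi^AD\phi^B$, assumed nondegenerate.
In the special gauge $\phi^A=(0,0,0,0,l)$ we write
\begin{equation}
\Omega^A{}_B=\begin{pmatrix}\Gamma^i{}_j& e^i/l\\ -kl\,e_j&0\end{pmatrix},
\qquad \xi^A=(y^i,lz),\qquad Y=y_iy^i,\qquad z^2+kY=1 .
\end{equation}
Then $g=e_ie^i$ and, with $Dy^i=dy^i+\Gamma^i{}_jy^j$,
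\begin{equation}\label{theta}
\theta^i=Dy^i+ze^i,\qquad \theta^4=l\,(dz-k\,y_ie^i).
\end{equation}

The tetrad $e^i$ and the Lorentz connection $\Gamma^i{}_j$ give a
metric-compatible connection $\Gamma^c{}_{ab}$, whose last index is the
derivative index. Its torsion is
$S^c{}_{ab}=\Gamma^c{}_{ba}-\Gamma^c{}_{ab}$. We mark Levi-Civita quantities
with a ring, and those of the symmetric part of the connection with a prime:
\begin{equation}\label{Q}
\Gamma'^c{}_{ab}=\Gamma^c{}_{(ab)}=\mathring\Gamma^c{}_{ab}+Q^c{}_{ab},
\qquad Q_{cab}=-S_{(ab)c},\qquad Q_b=Q^c{}_{cb}.
\end{equation}
It follows that
\begin{equation}\label{Qprop}
Q_{(cab)}=0,\qquad \nabla'_cg_{ab}=Q_{cab},
\end{equation}
and that $Q_{cab}=0$ if and only if $S_{abc}$ is totally antisymmetric.

\subsection{Bundle metrics and consistency}

Consider the gauge-invariant metrics obtained by contracting $\phi^A$,
$\xi^A$, $D\phi^A$ and $\theta^A$. In the special gauge, and in a
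neighborhood $|Y|<\epsilon$, $z>0$ of the section, they take the form
\begin{equation}\label{natural}
\begin{split}
\Gb={}&(a_1\eta_{ij}+a_2y_iy_j)\,e^ie^j
+2(b_1\eta_{ij}+b_2y_iy_j)\,e^iDy^j\\
&+(c_1\eta_{ij}+c_2y_iy_j)\,Dy^iDy^j ,
\end{split}
\end{equation}
with six smooth functions of $Y$. We call a nondegenerate metric of this form
\emph{natural}. Without torsion these are the $g$-natural metrics on a
tangent bundle \cite{AS}; the Ricci-flat condition for a special indefinite
metric on a tangent bundle was examined in Ref.~\cite{Pap}. We assume that
the section is a nondegenerate submanifold, and fix the overall constant by
$\phi^*\Gb=2g$, that is, $a_1(0)=2$. The metric of Ref.~\cite{LH} has this
normalization.

As the bundle torsion we take the pullback of the totally antisymmetric part
of the spacetime torsion,
\begin{equation}\label{Sbar}
\overline S=S_{[abc]}\,dx^a\otimes dx^b\otimes dx^c .
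\end{equation}
The dynamics is that of the 8d Einstein--Cartan action
$\int(\overline R-6\lambda)\,\overline\epsilon$, varied over \emph{all} metrics
and torsions on the bundle. Its field equations are
\begin{equation}\label{8d}
\overline S=0,\qquad \Ricb=\lambda\Gb ,
\end{equation}
where $\Ricb$ denotes the Levi-Civita Ricci tensor of $\Gb$. Pure gravity
corresponds to $\lambda=0$. We call a natural metric \emph{consistent} if it
carries every solution of
\begin{equation}\label{4d}
S_{abc}=0,\qquad \mathring R_{ab}=3k\,g_{ab}
\end{equation}
to a solution of Eq.~(\ref{8d}). Eq.~(\ref{4d}) is the vacuum equation of
general relativity (GR) with $\Lambda=3k$, and also that of the
constant-radius models of Ref.~\cite{LH} and of the dS model of
Ref.~\cite{Lu}.

\subsection{Example: the earlier models}

Refs.~\cite{LH} and \cite{Lu} use
\begin{equation}\label{old}
\Gb=g+\kappa\,\eta_{AB}\theta^A\theta^B ,
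\end{equation}
with $\kappa=1$ and, in the dS case, $\kappa=-2$, respectively. These metrics
have $c_1=\kappa\ne0$. We will see in section 3.4 that this rules out
consistency.

For a variable radius put $\sigma_a=\partial_a\ln l$. Apart from a potential,
a divergence and an overall constant, the Lagrangian of Ref.~\cite{LH} is
\begin{equation}\label{oldL}
R-\tfrac14S_{abc}S^{abc}+9S^{ab}{}_a\sigma_b-\tfrac{43}{2}\sigma_a\sigma^a ,
\end{equation}
where $R$ is the Riemann--Cartan scalar curvature. Without spin, its torsion
equation has the solution $S_{cab}=2g_{c[a}v_{b]}$ with
$v_a=-\frac95\sigma_a$ \cite{LH}. For such torsion,
$S_{abc}S^{abc}=6v_av^a$, $S^{ab}{}_a=-3v^b$, and $R=\mathring R-6v_av^a$ up
to a divergence. Thus Eq.~(\ref{oldL}) becomes
\begin{equation}\label{ghost}
\mathring R-\tfrac{15}{2}v_av^a-27v^a\sigma_a-\tfrac{43}{2}\sigma_a\sigma^a
=\mathring R+\tfrac{14}{5}\sigma_a\sigma^a .
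\end{equation}
In the signature $(-+++)$ the last term has the sign of a ghost.

\section{Consistent models with a constant radius}

We first compute the curvature of a class of metrics with null fibers. The dS
and Poincar\'e models are then selected from this class, and finally we show
that there are no others.

\subsection{Metrics with null fibers}

Let the components $p_a$ of a covector be the fiber coordinates, and put
$\partial^a=\partial/\partial p_a$. For a symmetric tensor $M_{ab}(x,p)$,
consider the metric of signature $(4,4)$
\begin{equation}\label{walker}
\Gb=2\,dx^a\vartheta_a,\qquad
\vartheta_a=dp_a-\Gamma'^c{}_{ab}\,p_c\,dx^b+M_{ab}\,dx^b .
\end{equation}
Its Ricci tensor, derived in the appendix, is
\begin{equation}\label{master}
\tfrac12\Ricb=\partial^cJ_b\,dx^b\vartheta_c
+\big(R'_{ab}+\nabla'_aJ_b+\partial^cL_{cab}-O_{ab}\big)\,dx^adx^b ,
\end{equation}
where
\begin{equation}\label{JLO}
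J_b=\partial^aM_{ab},\quad
L_{cab}=M_{cd}\,\partial^dM_{ab}-M_{ad}\,\partial^dM_{cb},\quad
O_{ab}=\partial^c\nabla'_cM_{ab},
\end{equation}
and $\nabla'$ acts with $p_a$ held parallel.

We specialize to
\begin{equation}\label{M}
M_{ab}=\alpha(s)\,g_{ab}+\beta(s)\,p_ap_b,\qquad s=g^{ab}p_ap_b,\qquad
\gamma=\alpha+s\beta ,
\end{equation}
with $\alpha(0)=1$. Denoting $d/ds$ by a dot and using Eq.~(\ref{Qprop}), we
have
\begin{align}
\partial^cM_{ab}&=2p^c(\dot\alpha g_{ab}+\dot\beta p_ap_b)
+2\beta\,\delta^c_{(a}p_{b)},\label{dM}\\
\nabla'_cM_{ab}&=\alpha Q_{cab}
-Q_{cde}p^dp^e\,(\dot\alpha g_{ab}+\dot\beta p_ap_b).
\end{align}
Insertion into Eq.~(\ref{JLO}) gives
\begin{gather}
J_b=\cJ p_b,\qquad
\cJ=2\dot\alpha+2s\dot\beta+5\beta=2\dot\gamma+3\beta,\label{J}\\
L_{cab}=-\cK\,(p_cg_{ab}-p_ag_{cb}),\qquad
\cK=\alpha\beta-2\gamma\dot\alpha,\label{K}\\
\partial^cL_{cab}=-3\cK g_{ab}-2\dot\cK\,(s\,g_{ab}-p_ap_b),\label{dL}\\
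O_{ab}=2\dot\alpha\,p^c(Q_{cab}-Q_cg_{ab})
-2\dot\beta\,\big(Q_cp^c\,p_ap_b+p_{(a}Q_{b)cd}\,p^cp^d\big).\label{O}
\end{gather}
Suppose that the two functions $\cJ$ and $\cK$ are constant,
\begin{equation}\label{ode}
\cJ=\lambda,\qquad \cK=k .
\end{equation}
Then $\nabla'_aJ_b=0$, and Eq.~(\ref{master}) becomes the off-shell identity
\begin{equation}\label{identity}
\Ricb-\lambda\Gb=2\,(R'_{ab}-3k\,g_{ab}-O_{ab})\,dx^adx^b .
\end{equation}
At $s=0$, Eq.~(\ref{ode}) gives
\begin{equation}\label{initial}
\dot\alpha(0)=\frac{\lambda-5k}{12},\qquad \beta(0)=\frac{\lambda+k}{6}.
\end{equation}

The only term in the bracket of Eq.~(\ref{identity}) that depends on $p$ is
$O_{ab}$, and it vanishes at $p=0$. Hence $\Ricb=\lambda\Gb$ requires
$O_{ab}=0$. If $\lambda\ne5k$, the part of $O_{ab}$ linear in $p$ gives
$Q_{cab}=Q_cg_{ab}$. Total symmetrization gives $Q_{(c}g_{ab)}=0$, so that
$Q_c=0$ and $Q_{cab}=0$. Conversely, $Q_{cab}=0$ implies $O_{ab}=0$ and
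$R'_{ab}=\mathring R_{ab}$. Therefore, when Eq.~(\ref{ode}) holds with
$\lambda\neq5k$,
\begin{equation}\label{equiv}
\Ricb=\lambda\Gb\quad\Longleftrightarrow\quad
S_{abc}=S_{[abc]}\ \ \text{and}\ \ \mathring R_{ab}=3k\,g_{ab}.
\end{equation}
The implication from right to left holds for $\lambda=5k$ as well.

\subsection{Model of de Sitter gauge theory of gravity}

On the dS bundle $z=\xi_A\phi^A/l^2$ is gauge invariant. So is the metric
\begin{equation}\label{G}
\Gb=2\left[u(z)\,\eta_{AB}+l^{-2}u_z(z)\,\xi_A\phi_B\right]D\phi^A\,\theta^B ,
\end{equation}
where $u(1)=1$ and $u_z=du/dz$. By Eq.~(\ref{theta}), in the special gauge
\begin{equation}
\Gb=2e_i\,D(uy^i)+2zu\,g-2k\,u_z\,(y_ie^i)^2 .
\end{equation}
Put $p_a=u\,y_ie^i{}_a$. Only the symmetric part of $\Gamma^c{}_{ab}$ survives
in the first term, so $\Gb$ has the form (\ref{walker}), (\ref{M}) with
\begin{equation}
\alpha=zu,\quad \beta=-\frac{k\,u_z}{u^2},\quad ks=u^2(1-z^2),\quad
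\gamma=zu-(1-z^2)u_z .
\end{equation}
Since $k\,ds/dz=-2u\gamma$, Eqs.~(\ref{K}) and (\ref{J}) yield
\begin{equation}
\cK=-\frac{kzu_z}{u}+\frac{k(u+zu_z)}{u}=k,\qquad
\cJ=-\frac ku\,\frac{d}{dz}\ln(u^3\gamma).
\end{equation}
The first equality holds for every $u$. It says that the vector fields
$M_{ab}\partial^b$, whose commutators are $L_{cab}\partial^b$, close on the
Lorentz generators as dS translations do. This is the origin of the
cosmological term.

The mixed components of $\Ricb=0$ require $\cJ=0$. Hence $u^3\gamma$ equals
its value $1$ at $z=1$, that is,
\begin{equation}\label{stenzel}
z\,u^4-\tfrac14(1-z^2)\,(u^4)_z=1 .
\end{equation}
This equation is linear in $u^4$, and its homogeneous solution
$(1-z^2)^{-2}$ is singular on the section. The only regular solution is
\begin{equation}\label{u}
u(z)=\left[\frac{4(2+z)}{3(1+z)^2}\right]^{1/4}.
\end{equation}
Eq.~(\ref{stenzel}) is the equation solved by Stenzel \cite{Stenzel}. For a
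flat connection, Eq.~(\ref{G}) is a real form of his metric on an open subset
of the product of two dS spaces.

For $z>-1$ we have $u>0$ and $k\,ds/dz=-2/u^2\neq0$. The map $\xi\mapsto p$
therefore has the smooth inverse $z=z(s)$, $y=p/u$, and $\Gb$ is
nondegenerate throughout $z>-1$. In each fiber this region contains $\phi(x)$
together with its whole causal future and past. Eq.~(\ref{ode}) holds with
$\lambda=0\ne5k$, so Eq.~(\ref{equiv}) gives our first result.

\begin{quote}\itshape
For any dS connection and any section with nondegenerate $g$, the metric
(\ref{G}), (\ref{u}) is Ricci flat if and only if $S_{abc}$ is totally
antisymmetric and $\mathring R_{ab}=(3/l^2)g_{ab}$. With the bundle torsion
(\ref{Sbar}), the 8d equations (\ref{8d}) with $\lambda=0$ are equivalent to
the vacuum equations (\ref{4d}) of GR with $\Lambda=3/l^2$.
\end{quote}

Twenty of the 24 components of torsion are removed by the metric equation
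alone. The definition (\ref{Sbar}) is needed only for the four axial
components, which do not enter $\Gb$.

Sources may be included in the field equations. The right-hand side of
Eq.~(\ref{identity}) is traceless, because $\Gb^{-1}(dx^a,dx^b)=0$. Hence
$\Ricb$ is also the 8d Einstein tensor. If it is equated to
$2(T_{ab}-\frac12Tg_{ab})\,dx^adx^b$ for a tensor $T_{ab}$ on $\cM$, the same
argument gives $Q_{cab}=0$ and
$\mathring R_{ab}-\frac12\mathring Rg_{ab}+(3/l^2)g_{ab}=T_{ab}$.

\subsection{General $\lambda$ and models of Poincar\'e gauge theory of gravity}

For any real $k$ and $\lambda$, Eq.~(\ref{ode}) has exactly one smooth
solution near $s=0$ with $\alpha(0)=1$. To see this, rewrite it as
\begin{equation}
\dot\alpha=\frac{\alpha\beta-k}{2\gamma},\qquad
2s\dot\beta+6\beta=\lambda+\frac{k+s\beta^2}{\gamma}.
\end{equation}
Put $\alpha=1+sw$, so that $\gamma=1+s(w+\beta)$. The solutions regular at
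$s=0$ are those of
\begin{equation}\label{integral}
w(s)=\int_0^1\frac{\alpha\beta-k}{2\gamma}\bigg|_{ts}dt,\qquad
\beta(s)=\frac12\int_0^1t^2
\left(\lambda+\frac{k+s\beta^2}{\gamma}\right)\bigg|_{ts}dt .
\end{equation}
Consider the continuous pairs $(w,\beta)$ on $|s|\le\epsilon$ within distance
$1$, in the maximum norm, of the constants (\ref{initial}). On this ball the
right-hand sides equal $\frac12\int_0^1[\beta(ts)-k]\,dt$ and
$(\lambda+k)/6$, up to terms whose size and Lipschitz constant are
$O(\epsilon)$. For small $\epsilon$ they define a contraction of the ball,
with constant $\frac12+O(\epsilon)$. This proves existence and uniqueness.
The same argument for bounded holomorphic functions on a disk shows that the
solution is analytic.

Let $\Gb_{k,\lambda}$ be the corresponding metric (\ref{walker}), (\ref{M}).
It becomes a natural metric under any substitution
\begin{equation}\label{radial}
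p_a=\rho(Y)\,y_ie^i{}_a,\qquad \rho(0)\ne0 ,
\end{equation}
and different choices of $\rho$ give isometric metrics. By section 3.1, every
$\Gb_{k,\lambda}$ is consistent, and Eqs.~(\ref{8d}) and (\ref{4d}) are
equivalent when $\lambda\ne5k$.

Two members of the family are polynomial in $p$:
\begin{equation}
\lambda=5k:\ \ \alpha=1,\ \ \beta=k;\qquad\quad
\lambda=2k:\ \ \alpha=1-\tfrac14ks,\ \ \beta=\tfrac12k .
\end{equation}
These are the known cases. For $k\ne0$ and on solutions of Eq.~(\ref{4d}),
they are, up to normalization, the projective metric of
Refs.~\cite{CGGV,DM} and the conformal metric of Ref.~\cite{CM}. For
$\lambda=5k$ one has $O_{ab}\equiv0$, and the metric equation is only
$R'_{(ab)}=3kg_{ab}$.

In the Poincar\'e case both reduce to the member with $\lambda=0$,
\begin{equation}
\Gb_{0,0}=2\eta_{ij}\,D\phi^i\,\theta^j ,
\end{equation}
which is a Riemann extension \cite{PW}. It is consistent, but its Ricci
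tensor imposes no algebraic condition on the torsion. Each $\Gb_{0,\lambda}$
with $\lambda\ne0$ gives a Poincar\'e model whose field equations are exactly
$S_{abc}=0$ and $\mathring R_{ab}=0$.

\subsection{Uniqueness of the models}

Let $\Gb$ be any natural metric. We assume less than consistency, namely that
$\Gb$ is Einstein over the static regions of the torsion-free spacetimes
\begin{equation}\label{kottler}
g=-f\,dt^2+f^{-1}dr^2+r^2g_{S^2},\qquad f=1-r_g/r-kr^2>0,
\end{equation}
for all $r_g$ in some open interval for which these regions are nonempty. The
Einstein constant may depend on $r_g$.

The first step is to show that the fibers are null. Fix $x\in\cM$, and extend
the static orthonormal frame at $x$ by parallel transport along geodesics.
Then $\Gamma^i{}_j(x)=0$, and the first derivatives of $\Gamma^i{}_j$ at $x$
are linear in the curvature. Let $\{E_\cA\}=\{X_i,V_i\}$ be dual to
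$\{e^i,Dy^i\}$. In this frame the components of $\Gb$ depend only on $y$, and
the nonzero brackets $[E_\cA,E_\cB]=C^\cC{}_{\cA\cB}E_\cC$ are
\begin{equation}\label{brackets}
[X_i,X_j]=(\Gamma^m{}_{ji}-\Gamma^m{}_{ij})X_m-R^m{}_{nij}\,y^nV_m,\qquad
[X_i,V_j]=\Gamma^m{}_{ji}V_m .
\end{equation}
The Koszul formula gives
\begin{equation}\label{frameRic}
\Ricb_{\cA\cB}=-\Gb^{\cC\cD}E_\cD\big(C_{(\cA\cB)\cC}\big)
+\tfrac14C_{\cA\cC\cD}\,C_\cB{}^{\cC\cD}
-\tfrac12C_{\cC\cD\cA}\,C^{\cC\cD}{}_\cB+\cdots .
\end{equation}
Each omitted term contains a derivative of $\Gb_{\cA\cB}$, the trace
$C^\cC{}_{\cC\cA}$, or the product $C^\cC{}_{\cD\cA}C^\cD{}_{\cC\cB}$. The
curvature term in Eq.~(\ref{brackets}) has a vertical upper index and
horizontal lower indices, so at $x$ it drops out of the trace and of the
product. The omitted terms are therefore at most linear in the curvature at
$x$, and do not contain its derivative.

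For $Y\neq0$, write $h^{ij}=\Gb^{-1}(e^i,e^j)=h_1\eta^{ij}+h_2y^iy^j$.
Inversion of $\Gb$ in the directions orthogonal to $y$ gives
\begin{equation}\label{h1}
h_1=\frac{c_1}{a_1c_1-b_1^2},\qquad a_1c_1-b_1^2\ne0 .
\end{equation}
Let $W_{ijmn}$ be the Weyl tensor of $g$, which is divergence free. By
Eq.~(\ref{frameRic}), the part of $\Ricb$ containing $\nabla W$ is
\begin{equation}\label{partD}
Z_{ij}\,(b_1e^i+c_1Dy^i)\,e^j,\qquad
Z_{ij}=h^{nq}y^m\nabla_qW_{imjn}=h_2\,y^my^ny^q\,\nabla_qW_{imjn}.
\end{equation}
The part quadratic in $W$, evaluated twice on a vertical vector $v^iV_i$, is
\begin{equation}\label{partW}
\tfrac14c_1^2\,h^{im}h^{jn}F_{ij}F_{mn},\qquad F_{mn}=W_{ijmn}v^iy^j .
\end{equation}

For the metrics (\ref{kottler}), put $\mu=r_g/(2r^3)$ and $\nu=\sqrt f/r$. In
the static frame $W=\mu W^{(0)}$, with $W^{(0)}$ constant. The bivectors
$e_0\wedge e_1$ and $e_2\wedge e_3$ are eigenvectors of $W$ with eigenvalue
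$2\mu$, and the other four basis bivectors have eigenvalue $-\mu$. The
connection forms $\Gamma^0{}_1$ and $\Gamma^2{}_3$ of the static frame
annihilate $W^{(0)}$. The remaining ones are $\Gamma^2{}_1=\nu e^2$ and
$\Gamma^3{}_1=\nu e^3$, while $d\mu=-3\mu\nu e^1$. Hence
$\nabla W=\mu\nu W^{(1)}$, with $W^{(1)}$ constant.

At fixed $y^i$, the trace-free part of $\Ricb$ is thus a linear combination
of $1$, $\mu$, $\mu^2$ and $\mu\nu$ with fixed coefficients. Since
$r^{-2}=\nu^2+2\mu+k$, the map $(r_g,r)\mapsto(\mu,\nu)$ has a smooth inverse,
and $(\mu,\nu)$ ranges over an open set. All four coefficients must vanish.
In particular, the $\nabla W$ part and the quadratic part of $\Ricb$ are
separately proportional to $\Gb$.

Take $y$ in the plane of $e_0$ and $e_1$, with $y^1\ne0$ and with any given
small $Y\ne0$. The form (\ref{partD}) has $y^iV_i$ in its kernel, so it can
be proportional to $\Gb$ only if it vanishes. As $b_1$ and $c_1$ are not both
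zero, $Z_{ij}=0$. But $Z_{22}=3h_2\mu\nu\,y^1Y$, and therefore $h_2=0$.

Next take $v$ orthogonal to $y$, with $v\wedge y$ an eigenvector of $W$ of
eigenvalue $\omega$. Then Eq.~(\ref{partW}) equals
$\frac12c_1^2h_1^2\omega^2Y\,v_iv^i$, while $\Gb$ takes the value
$c_1v_iv^i$. We have $\omega=2\mu$ for $v$ in the plane of $e_0$ and $e_1$,
and $\omega=-\mu$ for $v=e_2$. Proportionality requires $c_1h_1=0$, and
Eq.~(\ref{h1}) gives $c_1=h_1=0$. Thus $h^{ij}=0$: the forms $e^i$ span a
totally null 4d subspace of the 8d cotangent space. Its annihilator, the
vertical space, is then totally null too. Hence
\begin{equation}\label{null}
c_1=c_2=0 ,
\end{equation}
also at $Y=0$ by continuity. The normalization of $a_1(0)$ has not been used
so far.

The second step is to bring $\Gb$ to the form (\ref{walker}). By
nondegeneracy, $b_1(0)\ne0$. Define $p_a$ by Eq.~(\ref{radial}), where
\begin{equation}
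2\,\frac{d\ln|\rho|}{dY}=\frac{b_2}{b_1},\qquad \rho(0)=b_1(0).
\end{equation}
Then $(b_1\eta_{ij}+b_2y_iy_j)Dy^j=\Psi^{-2}D(\rho y_i)$ with
$\Psi=\sqrt{\rho/b_1}$. Near the section $\Psi$ is a function of $s=\rho^2Y$,
and $\Gb=\Psi^{-2}\widetilde{\mathsf G}$, where $\widetilde{\mathsf G}$ has
the form (\ref{walker}), (\ref{M}). The two Ricci tensors differ by
$6\Psi^{-1}\widetilde\nabla d\Psi$ plus a multiple of the metric. On two
vertical vectors, the metric, Ricci tensor and Christoffel symbols of
$\widetilde{\mathsf G}$ all vanish (see the appendix). The vertical Einstein
equations are therefore
\begin{equation}
0=\partial^a\partial^b\Psi=2\dot\Psi\,g^{ab}+4\ddot\Psi\,p^ap^b ,
\end{equation}
so $\Psi=\Psi(0)=1$.

In the last step we apply Eq.~(\ref{master}) with $Q_{cab}=0$ and
$R'_{ab}=3kg_{ab}$. Its mixed components give
$\partial^c(\cJ p_b)=\lambda\delta^c_b$, so that $\cJ=\lambda$. By
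Eq.~(\ref{dL}), the other components give
\begin{equation}
3(k-\cK)\,g_{ab}=2\dot\cK\,(s\,g_{ab}-p_ap_b),
\end{equation}
so that $\dot\cK=0$ and $\cK=k$. These are the conditions (\ref{ode}), whose
solution is unique. This is our second result.

\begin{quote}\itshape
A natural metric on the dS or Minkowski bundle that is Einstein over the
spacetimes (\ref{kottler}), for an interval of masses, coincides near the
section with some $\Gb_{k,\lambda}$, up to the radial change of coordinates
(\ref{radial}). Conversely, every $\Gb_{k,\lambda}$ is consistent. In
particular, Eqs.~(\ref{G}) and (\ref{u}) give the only consistent natural
metric for pure gravity on the dS bundle, and none of the metrics (\ref{old})
is consistent for any $\lambda$.
\end{quote}

\section{Consistent model with a variable cosmological term}

Now let $l$ be a positive function on $\cM$. As in Ref.~\cite{LH}, the forms
$D\phi^A$ and $\theta^A$ are replaced by
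\begin{equation}
\check D\phi^A=D\phi^A-\phi^A\,d\ln l,\qquad
\check\theta^A=\theta^A-\xi^A\,d\ln l .
\end{equation}
We make this replacement in $g$ and in Eq.~(\ref{G}), keep the function
(\ref{u}), and impose Eq.~(\ref{8d}) with $\lambda=0$.

Choose a reference length $l_0$, and put $\sigma=\ln(l/l_0)$ and $k=1/l_0^2$.
The map $\xi\mapsto e^{-\sigma}\xi$ takes the bundle to one of constant
radius $l_0$ with the same connection. Marking the objects of that bundle
with a hat, we have $\hat e^i=e^{-\sigma}e^i$ with an unchanged Lorentz
connection, and so
\begin{equation}\label{hat}
\Gb=e^{2\sigma}\widehat{\mathsf G},\qquad \hat g_{ab}=e^{-2\sigma}g_{ab},\qquad
\hat S^c{}_{ab}=S^c{}_{ab}+2\delta^c_{[a}\sigma_{b]} .
\end{equation}
In this section $Q$, $\nabla'$, $M$ and $O$ are built from $\hat g$ and
$\hat S$.

By Eq.~(\ref{chris}) of the appendix, the Hessian of $\sigma$ with respect to
$\widehat{\mathsf G}$ is
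$(\nabla'_a\sigma_b+\sigma_c\partial^cM_{ab})\,dx^adx^b$. Its trace and the
norm of $d\sigma$ both vanish. The conformal change in eight dimensions
therefore adds to the Ricci tensor only $6\,d\sigma\,d\sigma$ minus six times
the Hessian. With Eq.~(\ref{identity}) we obtain
\begin{gather}
\tfrac12\Ricb=\big(\mathcal E_{ab}-O_{ab}-3\sigma_c\partial^cM_{ab}\big)
\,dx^adx^b,\\
\mathcal E_{ab}=R'_{(ab)}-3k\hat g_{ab}-3\nabla'_a\sigma_b+3\sigma_a\sigma_b .
\label{E}
\end{gather}
The tensor $\mathcal E_{ab}$ is independent of $p$, and the other terms are
odd in $p$. Thus $\Ricb=0$ splits into
\begin{equation}\label{split}
O_{ab}+3\sigma_c\partial^cM_{ab}=0,\qquad \mathcal E_{ab}=0 .
\end{equation}

We begin with the first equation. By Eqs.~(\ref{dM}), (\ref{O}) and
$\beta(0)/\dot\alpha(0)=-2/5$, its part linear in $p$ is
\begin{equation}
Q_{cab}=(Q_c-3\sigma_c)\,\hat g_{ab}+\tfrac65\,\hat g_{c(a}\sigma_{b)} .
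\end{equation}
The identity $Q_{(cab)}=0$ gives $Q_c=\frac95\sigma_c$, and hence
\begin{equation}\label{Qsol}
Q_{cab}=\hat g_{c(a}\tau_{b)}-\tau_c\,\hat g_{ab},\qquad
\tau=\tfrac65\sigma,\qquad \tau_a=\partial_a\tau .
\end{equation}
This solves the equation to all orders in $p$. Indeed, substitution into
Eq.~(\ref{O}) gives
\begin{equation}
O_{ab}=-5\tau_cp^c(\dot\alpha\hat g_{ab}+\dot\beta p_ap_b)
+2(\dot\alpha+s\dot\beta)\,p_{(a}\tau_{b)} .
\end{equation}
Since $\cJ=0$ means $2(\dot\alpha+s\dot\beta)=-5\beta$, the right-hand side is
$-\frac52\tau_c\partial^cM_{ab}=-3\sigma_c\partial^cM_{ab}$.

By Eq.~(\ref{Q}), Eq.~(\ref{Qsol}) says that
$\hat S^c{}_{ab}=2\delta^c_{[a}\tau_{b]}$ up to a totally antisymmetric part.
That part is removed by $\overline S=0$, and Eq.~(\ref{hat}) gives
\begin{equation}\label{Ssol}
S^c{}_{ab}=\frac{2}{5l}\,\delta^c_{[a}\partial_{b]}l .
\end{equation}

We turn to the second equation in (\ref{split}). In terms of the Levi-Civita
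connection of $\tilde g=e^{2\tau}\hat g$, Eq.~(\ref{Qsol}) reads
$\Gamma'^c{}_{ab}=\tilde\Gamma^c{}_{ab}-\delta^c_{(a}\tau_{b)}$. Hence
\begin{equation}
R'_{ab}=\tilde R_{ab}+\tfrac32\tilde\nabla_a\tau_b+\tfrac34\tau_a\tau_b,\qquad
\nabla'_a\tau_b=\tilde\nabla_a\tau_b+\tau_a\tau_b ,
\end{equation}
and Eq.~(\ref{E}) becomes
\begin{equation}
\mathcal E_{ab}=\tilde R_{ab}-\tilde\nabla_a\tau_b+\tfrac13\tau_a\tau_b
-3k\hat g_{ab}.
\end{equation}
Introduce the Einstein-frame metric
\begin{equation}\label{gE}
g^{\rm E}=e^\tau\tilde g=e^{3\tau}\hat g=(l/l_0)^{8/5}g ,
\end{equation}
with d'Alembertian $\Box$. Its Ricci tensor is
$R^{\rm E}_{ab}=\tilde R_{ab}-\tilde\nabla_a\tau_b+\frac12\tau_a\tau_b
-\frac12g^{\rm E}_{ab}\Box\tau$. So $\mathcal E_{ab}=0$ is equivalent to
\begin{equation}\label{einstein}
R^{\rm E}_{ab}=\tfrac16\tau_a\tau_b+U g^{\rm E}_{ab},\qquad
U\equiv3ke^{-3\tau}-\tfrac12\Box\tau .
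\end{equation}

The contracted Bianchi identity now gives
\begin{equation}
dU=\tfrac16(\Box\tau)\,d\tau=\big(ke^{-3\tau}-\tfrac13U\big)\,d\tau ,
\end{equation}
which is the same as $d[e^{\tau/3}(U+\frac38ke^{-3\tau})]=0$. There is
therefore a constant $C_0$ such that
\begin{equation}\label{U}
U=C_0\,e^{-\tau/3}-\tfrac38k\,e^{-3\tau}.
\end{equation}
This function obeys $dU/d\tau=ke^{-3\tau}-U/3$ identically. For it, the second
relation in Eq.~(\ref{einstein}) is equivalent to
\begin{equation}\label{KG}
\Box\tau=6\,\frac{dU}{d\tau}.
\end{equation}
The first relation in Eq.~(\ref{einstein}) and Eq.~(\ref{KG}) are the
Euler--Lagrange equations of
\begin{equation}\label{L}
\mathscr L=\sqrt{-g^{\rm E}}\,
\Big[R^{\rm E}-\tfrac16\,g_{\rm E}^{ab}\tau_a\tau_b-2U(\tau)\Big].
\end{equation}
Conversely, for any $C_0$ these equations imply Eq.~(\ref{einstein}), and
together with Eq.~(\ref{Ssol}) they imply Eq.~(\ref{split}) and
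$\overline S=0$. This is our third result.

\begin{quote}\itshape
For a variable radius, the 8d equations (\ref{8d}) with $\lambda=0$ hold if
and only if the torsion is given by Eq.~(\ref{Ssol}) and $(g^{\rm E},\tau)$
solves the Einstein--scalar theory (\ref{L}), with the potential (\ref{U})
for some constant $C_0$.
\end{quote}

In contrast to Eq.~(\ref{ghost}), the scalar field has positive kinetic
energy.

The length $l_0$ is not a parameter of the model. Under $l_0\to cl_0$, the
combination $C_0l_0^2$ is multiplied by $c^{16/5}$. When $C_0>0$ we may
therefore choose $l_0$ so that $C_0=27k/8$, and the variable cosmological
term is
\begin{equation}\label{Ul}
U=\frac{3}{8l_0^2}\left[9\left(\frac{l_0}{l}\right)^{2/5}
-\left(\frac{l_0}{l}\right)^{18/5}\right].
\end{equation}
Its only critical point is $l=l_0$, where the torsion vanishes and we recover
GR with $\Lambda=3/l_0^2$. The vacuum radius is thus an integration constant.
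The critical point is a maximum, and by Eq.~(\ref{KG}) the squared mass of
the scalar there is $-18/l_0^2$.

The motion from this maximum toward large $l$ can be given exactly. For a
spatially flat Robertson--Walker metric $g^{\rm E}$ with Hubble rate $H$, the
field equations are
\begin{equation}
3H^2=\frac1{12}\Big(\frac{d\tau}{dt}\Big)^2+U,\qquad
\frac{dH}{dt}=-\frac1{12}\Big(\frac{d\tau}{dt}\Big)^2 ,
\end{equation}
and they imply Eq.~(\ref{KG}) when $d\tau/dt\neq0$. Substitution shows that
they are solved by
\begin{equation}
H=\frac{9e^{-\tau/6}-e^{-3\tau/2}}{8l_0},\qquad
\frac{d\tau}{dt}=\frac{9\,(e^{-\tau/6}-e^{-3\tau/2})}{4l_0},\qquad \tau>0 .
\end{equation}
As $t$ runs over the real line, $\tau$ increases from $0$ to $\infty$, and
\begin{equation}
-\frac1{H^2}\frac{dH}{dt}
=27\left(\frac{1-e^{-4\tau/3}}{9-e^{-4\tau/3}}\right)^2
\end{equation}
increases from $0$ to $1/3$. In the Einstein frame this universe starts from
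dS space and accelerates at all times. The ratio of pressure to energy
density rises from $-1$ to $-7/9$.

\section{Remarks}

In Refs.~\cite{LH,Lu} the bundle supplies a Lagrangian on the section, and
constants are then chosen to make the fiber a vacuum solution. Here all
components of the bundle field equations are imposed, away from the section
as well. They fix the bundle metric within the natural class, and the
cosmological term follows from the commutator of two dS translations. They
also distinguish the two gauge groups. For pure 8d gravity, the metric
equation removes the non-axial torsion in the dS case, whereas the Poincar\'e
case falls on the exceptional value $\lambda=5k$.

The results have the following limits. The bundle has signature $(4,4)$,
which by Eq.~(\ref{null}) cannot be avoided for a consistent natural metric.
The absence of a ghost is a statement about the reduced theory (\ref{L}), and
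not about general 8d perturbations. The dS metric is defined on $z>-1$ and
its coefficient $u$ diverges at the boundary, while the metrics with general
$\lambda$ have been constructed only near the section. The scalar curvature of
the metric (\ref{G}), (\ref{u}) vanishes identically, so the 8d action must
be varied before the ansatz is inserted. We have not derived the coupling to
matter or to spin from an 8d action. Such a coupling would be needed to
compare the model of section 4 with observations, and its constant-radius dS
solution is unstable against changes of $l$.

Finally, the computations in the special gauge do not use the sign of $k$.
With $k=-1/l^2$ they apply to the anti-de Sitter bundle. In that case the
potential (\ref{U}) has a critical point when $C_0<0$. It is a minimum, with
squared mass $18/l_0^2$.

\section*{Appendix. Ricci tensor of the bundle}

The metric (\ref{walker}) has Walker's canonical form \cite{Walker}
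\begin{equation}
\Gb=2\,dx^adp_a+B_{ab}\,dx^adx^b,\qquad
B_{ab}=2M_{ab}-2\Gamma'^c{}_{ab}\,p_c .
\end{equation}
Let a barred index $\bar a$ refer to the coordinate $p_a$. The inverse metric
has components $\Gb^{ab}=0$, $\Gb^{a\bar b}=\delta^a_b$ and
$\Gb^{\bar a\bar b}=-B_{ab}$. Up to symmetry in the lower indices, the
nonzero Christoffel symbols are (cf.\ Ref.~\cite{CGGV})
\begin{equation}\label{chris}
\begin{gathered}
\overline\Gamma^c{}_{ab}=-\tfrac12\partial^cB_{ab}
=\Gamma'^c{}_{ab}-\partial^cM_{ab},\qquad
\overline\Gamma^{\bar a}{}_{b\bar c}=\tfrac12\partial^cB_{ab},\\
\overline\Gamma^{\bar c}{}_{ab}
=\tfrac12\big(\partial_aB_{bc}+\partial_bB_{ac}-\partial_cB_{ab}
+B_{cd}\,\partial^dB_{ab}\big).
\end{gathered}
\end{equation}
The determinant of the metric is constant, so
$\Ricb_{\cA\cB}=\partial_\cC\overline\Gamma^\cC{}_{\cA\cB}
-\overline\Gamma^\cC{}_{\cA\cD}\overline\Gamma^\cD{}_{\cB\cC}$. This gives
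\begin{gather}
\Ricb_{\bar a\bar b}=0,\qquad
\Ricb_{b\bar c}=\tfrac12\partial^c\partial^aB_{ab}=\partial^cJ_b,\\
\Ricb_{ab}=-\partial_c\partial^cB_{ab}+\partial^c\partial_{(a}B_{b)c}
+\tfrac12\partial^c(B_{cd}\,\partial^dB_{ab})
-\tfrac12\partial^cB_{ad}\,\partial^dB_{bc}.
\end{gather}
At a given point of $\cM$, choose coordinates in which $\Gamma'^c{}_{ab}=0$.
There $\partial_c$ acts on $M_{ab}$ as $\nabla'_c$, and the derivatives of
$\Gamma'$ combine into $2R'_{(ab)}$. By Eq.~(\ref{JLO}),
\begin{equation}
\partial^c(M_{cd}\,\partial^dM_{ab})-\partial^cM_{ad}\,\partial^dM_{bc}
=\partial^cL_{cab}+M_{ad}\,\partial^dJ_b ,
\end{equation}
and therefore
\begin{equation}
\tfrac12\Ricb_{ab}=R'_{(ab)}+\nabla'_{(a}J_{b)}-O_{ab}
+\partial^cL_{cab}+M_{ad}\,\partial^dJ_b .
\end{equation}
The last term combines with $\partial^cJ_b\,dx^bdp_c$ to give
$\partial^cJ_b\,dx^b\vartheta_c$. This proves Eq.~(\ref{master}) in the chosen
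coordinates. Both sides are tensors, so it holds in general.

\end{document}
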